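\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\NR}{\mathcal{NR}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\PN}{\mathbf{P}_{\leq N}}
\newcommand{\s}{\sigma}
\newcommand{\ld}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1 \rangle}

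\begin{document}
\baselineskip = 14pt

\title[A short proof of well-posedness for mKdV]
{A short proof of local well-posedness for the modified KdV equation in the Fourier-Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We revisit the complex-valued modified Korteweg-de Vries equation (mKdV) on the circle. Chapouto (2020) proved that its second renormalization is locally well-posed in $\FL^{s,p}(\T)$ for all $s\geq\frac12$ and $1\leq p<\infty$, using the paracontrolled ansatz of Deng-Nahmod-Yue and multilinear estimates of orders three, five and seven. We obtain the whole theorem from one trilinear estimate and a direct contraction argument. The estimate is proved with the inequalities of H\"older, Young and Minkowski, and the fact that a quadratic equation has at most two roots. As a consequence, uniqueness holds in an entire Fourier restriction space rather than in a sub-manifold of it.
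\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Modified Korteweg-de Vries equation}
Let $\T=\R/(2\pi\Z)$. This paper concerns rough solutions of the complex-valued modified Korteweg-de Vries equation (mKdV):
\begin{equation}\label{mkdv}
\begin{cases}
\partial_t u+\partial_x^3u=\pm|u|^2\partial_xu,\\
u|_{t=0}=u_0,
\end{cases}
\quad (t,x)\in\R\times\T.
\end{equation}
The data belong to the Fourier-Lebesgue space $\FL^{s,p}(\T)$, whose norm is
\[
\|u_0\|_{\FL^{s,p}}=\|\jb{n}^s\ft u_0(n)\|_{\ell^p_n},\qquad \jb{n}=(1+n^2)^{\frac12}.
\]
Integration by parts shows that smooth solutions preserve the mass and the momentum\footnote{The sign of $P$ is that of \cite{C1}. It is the sign which produces the Fourier expression \eqref{nonlin} of the nonlinearity, used in both \cite{C1} and \cite{C2}.}
\[
\mu(u)=\sum_n|\ft u(n)|^2,\qquad P(u)=\sum_n n|\ft u(n)|^2.
\]
Hence the gauge transformation
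\begin{equation}\label{gauge}
\mathcal G(u)(t,x)=e^{\mp iP(u)t}\,u\big(t,x\mp\mu(u)t\big)
\end{equation}
turns them into solutions of the second renormalized mKdV equation (mKdV2):
\begin{equation}\label{mkdv2}
\partial_tu+\partial_x^3u=\pm\Big(|u|^2\partial_xu-\mu(u)\partial_xu-iP(u)u\Big).
\end{equation}

Chapouto \cite{C1} introduced \eqref{mkdv2} as a substitute for \eqref{mkdv} when the momentum may be infinite. By the Fourier restriction norm method, she proved that it is locally well-posed in $\FL^{\frac12,p}(\T)$ for $1\leq p<4$. In \cite{C2} she reached every finite $p$ by adapting a much more elaborate construction, which Deng-Nahmod-Yue \cite{DNY} had devised for the derivative nonlinear Schr\"odinger equation (DNLS). To our knowledge, that is the only existing proof of the result. Our aim is to give a short and self-contained one. The spaces and the notion of solution in the following statement are defined in Section~\ref{sec:prelim}.

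\begin{theorem}\label{th:lwp}
Let $s\geq\frac12$ and $1\leq p<\infty$. Then mKdV2 \eqref{mkdv2} is locally well-posed in $\FL^{s,p}(\T)$, with a locally Lipschitz data-to-solution map. More precisely, let $1<q<2$ satisfy $\frac1q<\frac12+\frac1p$. For each $R>0$ there is $T=T(R,s,p,q)\in(0,1]$ with the following properties.
\begin{enumerate}[\normalfont (i)]
\item If $u_0\in\FL^{s,p}(\T)$ and $\|u_0\|_{\FL^{\frac12,p}}\leq R$, then the Duhamel formulation of \eqref{mkdv2} with data $u_0$ has a solution
\[
u\in X^{s,\frac12}_{p,q}(T)\subset C\big([-T,T];\FL^{s,p}(\T)\big).
\]
\item There is no other solution with this data in $X^{\frac12,\frac12}_{p,q}(T)$.
\item If $u_0,v_0$ are as in {\rm(i)} and have $\FL^{s,p}$-norms at most $R'$, where $R'\geq R$, then the corresponding solutions satisfy
\[
\sup_{|t|\leq T}\|u(t)-v(t)\|_{\FL^{s,p}}\leq C(s,p,q)\,\frac{R'}{R}\,\|u_0-v_0\|_{\FL^{s,p}}.
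\]
\end{enumerate}
\end{theorem}

\begin{remark}\rm
(i) The solutions of \cite{C2} also lie in $X^{\frac12,\frac12}_{p,q}$ with $q$ slightly below $2$, but they are shown there to be unique only among functions of a prescribed structure. Part (ii) removes this restriction; see also Remark~\ref{rm:spaces}.

\noindent(ii) The condition $s\geq\frac12$ cannot be relaxed, because the data-to-solution map is not locally uniformly continuous when $s<\frac12$ \cite{C1}.
\end{remark}

We also recover the non-existence result of \cite{C2} for the original equation. Here $\PN$ is the projection onto the spatial frequencies $|n|\leq N$.

\begin{corollary}\label{cor:ill}
Let $s\geq\frac12$, $2\leq p<\infty$, and let $u_0\in\FL^{s,p}(\T)$ satisfy $|P(\PN u_0)|\to\infty$ as $N\to\infty$. Then the smooth global solutions $u_N$ of \eqref{mkdv} with data $\PN u_0$ do not converge in $C([-T,T];\FL^{s,p}(\T))$ for any $T>0$.
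\end{corollary}

Let us mention some related work. For real-valued data, Bourgain \cite{B2} proved local well-posedness in $H^{\frac12}(\T)$ by a contraction argument, and Molinet-Pilod-Vento \cite{MPV} obtained unconditional well-posedness in $H^{\frac13}(\T)$ by an energy method. In the Fourier-Lebesgue scale, Nguyen \cite{N} built solutions as power series, and his range near $s=\frac12$ also stops at $p=4$. Kappeler-Molnar \cite{KM} used complete integrability to treat the renormalized real-valued defocusing equation in $\FL^{0,p}(\T)$, $p<\infty$, with solutions understood as limits of smooth ones. In the complex-valued case, the passage from local to global solutions in \cite{C1,C2} relies on the a priori bounds of Oh-Wang \cite{OW}; we do not revisit that step. More recently, Lee-Pavlovi\'c-Staffilani-Visciglia \cite{LPSV} used the flow of \eqref{mkdv2} to study a low regularity invariant measure.

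\subsection{Outline of the strategy}
For DNLS, Gr\"unrock-Herr \cite{GH} showed that the natural trilinear estimate is false when $p\geq4$. This is the reason for the ansatz in \cite{DNY}. For mKdV2, the same threshold appeared in \cite{C1}, and it was circumvented in \cite{C2} by means of a coupled system for two unknowns, a modified Duhamel operator, and repeated substitution of one equation into the other. We show that for mKdV2 the obstruction is absent: the estimate
\begin{equation}\label{intro:tri}
\|\N(u_1,u_2,u_3)\|_{X^{\frac12,-\frac12}_{p,r}}\les\prod_{j=1}^3\|u_j\|_{X^{\frac12,\frac12}_{p,q}}
\end{equation}
holds for every finite $p$ when $r<q<2$ are close to $2$. Here $\N$ is the trilinear form of the nonlinearity.

As in \cite{B2}, the weights in the norms provide a factor $|\Phi|^{-\frac12}$, where
\[
\Phi=3(n-n_1)(n-n_2)(n-n_3),\qquad n=n_1+n_2+n_3,
\]
is the resonance function. Together with the derivative and the spatial weights, this factor forms a multiplier $M$. The proof of \eqref{intro:tri} then rests on two observations.

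First, if each factor $n-n_j$ of $\Phi$ is paired with the weight $\jb{n_j}$, one finds
\[
M^2\les\prod_{j=1}^3\frac{1}{1+\operatorname{dist}(n_j,\{0,n\})}.
\]
This one bound covers all non-resonant interactions. It implies that $M\in\ell^{a}_{n_1}\ell^{\rho}_{n_2}$, uniformly in $n$, for all $a>1$ and $\rho>2$.

Second, when $n$ and $n_1$ are fixed, $\Phi$ is a quadratic polynomial in $n_2$. Each of its values is therefore taken at most twice, and the sum over $n_2$ costs only an $\ell^r$-norm instead of an $\ell^1$-norm. This is exactly what the mixed norm of $M$ can absorb. The argument needs no dyadic decomposition, no division into frequency regions and no divisor bound.

The surrounding tools are not new. The spaces $X^{s,b}_{p,q}$ are the variant of Bourgain's spaces due to Gr\"unrock-Herr \cite{GH}. The choice $b=\frac12$, $q<2$, and the idea of gaining a power of $T$ by changing the exponent $q$, come from \cite{DNY} and are also used in \cite{C2}. Counting the roots of a quadratic is the mechanism behind the $L^4(\T^2)$ estimates of Zygmund \cite{Z} and Bourgain \cite{B1}. Applying H\"older's inequality against the multiplier at a fixed output frequency is in the spirit of Kenig-Ponce-Vega \cite{KPV} and Gr\"unrock \cite{G}. What we add is the mixed norm bound on $M$, and the observation that it suffices for \eqref{intro:tri}.

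\subsection{Outline of the paper}
Section~\ref{sec:prelim} contains the definitions and a convolution lemma. The linear estimate is proved in Section~\ref{sec:duhamel}. In Section~\ref{sec:solve} we state the trilinear estimate and deduce Theorem~\ref{th:lwp} and Corollary~\ref{cor:ill}. The trilinear estimate itself is proved in Section~\ref{sec:tri}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and function spaces}
From now on $s,p,q$ are as in Theorem~\ref{th:lwp}. We fix $r$ and $\theta$ such that
\begin{equation}\label{param}
1<r<q<2,\qquad \frac1r<\frac12+\frac1p,\qquad \theta=\frac1r-\frac1q>0.
\end{equation}
We also fix $\varphi\in C_c^\infty((-2,2))$ with $\varphi=1$ on $[-1,1]$. The constants implicit in $\les$ and $\sim$ depend only on these choices. The exponent conjugate to $a$ is $a'$. In an iterated norm such as $\ell^p_n\ell^q_\s$, the rightmost norm is taken first. We write $\ft f(n)=\frac1{2\pi}\int_\T f(x)e^{-inx}\,dx$, and $S(t)=e^{-t\partial_x^3}$ is the Fourier multiplier with symbol $e^{itn^3}$.

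Since $S(t)$ is $2\pi$-periodic and we only need $|t|\leq1$, we may work with functions that are periodic in time too. This makes every Fourier variable an integer. We expand a distribution on $\T^2$ as
\[
u(t,x)=\sum_{n,\s\in\Z}\wt u(n,\s)\,e^{inx+i(n^3+\s)t},
\]
and call $\s$ the modulation.

\begin{definition}\label{def:X}
The space $X^{s,b}_{p,q}$ consists of the distributions on $\T^2$ for which
\[
\|u\|_{X^{s,b}_{p,q}}=\big\|\jb{n}^s\jb{\s}^b\,\wt u(n,\s)\big\|_{\ell^p_n\ell^q_\s}<\infty.
\]
We abbreviate
\[
X^s=X^{s,\frac12}_{p,q},\qquad Y^s=X^{s,-\frac12}_{p,r}.
\]
For $0<T\leq1$, the set of restrictions to $[-T,T]\times\T$ of elements of $X^s$ is denoted by $X^{s,\frac12}_{p,q}(T)$.
\end{definition}

These Banach spaces contain $C^\infty(\T^2)$. As all exponents are finite, trigonometric polynomials are dense in them, and $\PN u\to u$ in norm. Time translations are isometries. So is complex conjugation, since $\wt{\conj u}(n,\s)=\conj{\wt u(-n,-\s)}$. A linear solution has only the modulation $\s=0$, whence
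\begin{equation}\label{linear}
\|S(t)u_0\|_{X^s}=\|u_0\|_{\FL^{s,p}}.
\end{equation}
Throughout the paper we set
\[
\om(\s)=\jb{\s}^{-\frac12}.
\]
Because $q'>2$, we have $\om\in\ell^{q'}$, and H\"older's inequality gives
\begin{equation}\label{l1}
\|\om f\|_{\ell^1}\les\|f\|_{\ell^q}.
\end{equation}
Thus $\sup_t\|u(t)\|_{\FL^{s,p}}\les\|u\|_{X^s}$ and, by density,
\begin{equation}\label{embed}
X^s\hookrightarrow C\big(\T;\FL^{s,p}(\T)\big).
\end{equation}

\begin{remark}\rm\label{rm:spaces}
In \cite{GH,DNY,C2}, time ranges over $\R$ and $\ell^q_\s$ is replaced by $L^q_\s(\R)$. Both conventions lead to the same set $X^{s,\frac12}_{p,q}(T)$. Indeed, one passes between them by multiplying by $\varphi(t)$, which acts on the modulation through the kernel $\ft\varphi(\s-\ld)$. Since $\jb{\s}^{\frac12}\jb{\ld}^{-\frac12}|\ft\varphi(\s-\ld)|\les\jb{\s-\ld}^{-2}$, Schur's test gives the required bounds from $L^q(\R)$ to $\ell^q(\Z)$ and from $\ell^q(\Z)$ to $L^q(\R)$.
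\end{remark}

\subsection{Nonlinearity and notion of solution}
For $n=n_1+n_2+n_3$, let
\begin{equation}\label{Phi}
\Phi=n^3-n_1^3-n_2^3-n_3^3=3(n-n_1)(n-n_2)(n-n_3),
\end{equation}
and let $\Lambda(n)$ be the set of $(n_1,n_2,n_3)\in\Z^3$ with sum $n$ and $\Phi\neq0$. For smooth functions, define $\N=\NR+\RR$ by
\begin{equation}\label{nonlin}
\begin{aligned}
\big(\NR(u_1,u_2,u_3)\big)^{\wedge}(n)&=\sum_{\Lambda(n)}in_1\,\ft u_1(n_1)\ft u_2(n_2)\ft u_3(n_3),\\
\big(\RR(u_1,u_2,u_3)\big)^{\wedge}(n)&=-in\,\ft u_1(n)\ft u_2(-n)\ft u_3(n).
\end{aligned}
\end{equation}
As noted in \cite{C1}, the right-hand side of \eqref{mkdv2} is $\pm\N(u,\conj u,u)$. To check this, write the $n$-th coefficient of $|u|^2\partial_xu$ as the sum of $in_1\ft u(n_1)\ft{\conj u}(n_2)\ft u(n_3)$ over $n_1+n_2+n_3=n$. The terms with $n_1=n$ add up to $in\mu(u)\ft u(n)$, those with $n_3=n$ add up to $iP(u)\ft u(n)$, and those with $n_2=n$ cancel under $n_1\mapsto-n_1$. Among the triples counted more than once, $(n,n,-n)$ and $(-n,n,n)$ cancel each other, and the correction for $(n,-n,n)$ is $\RR(u,\conj u,u)$.

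\begin{definition}\label{def:sol}
A function $u\in X^{\frac12,\frac12}_{p,q}(T)$ is a solution of \eqref{mkdv2} with data $u_0$ if
\begin{equation}\label{duhamel}
u(t)=S(t)u_0\pm\int_0^tS(t-t')\,\N(u,\conj u,u)(t')\,dt',\qquad|t|\leq T,
\end{equation}
where the integral is the limit in $C([-T,T];\FL^{\frac12,p}(\T))$ of the same integral with $\PN u$ in place of $u$.
\end{definition}

We will see in Section~\ref{sec:solve} that this limit always exists. In fact $\N$ extends continuously to $(X^{\frac12})^3$, so that $\N(u,\conj u,u)$ is a space-time distribution and solutions satisfy \eqref{mkdv2} in the sense of distributions.

\subsection{An auxiliary result}
The next lemma handles the sums over modulations in the non-resonant term.

\begin{lemma}\label{lm:conv}
Let $J\subset\Z$, and suppose that $\phi:J\to\Z$ takes each value at most twice. Given non-negative sequences $f$ and $g_k,h_k$, $k\in J$, set
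\[
Q(\s)=\sum_{k\in J}\ \sum_{\s_1+\s_2+\s_3=\s+\phi(k)}\big(\om(\s)+\om(\s_1)\big)\,\om(\s_2)\om(\s_3)\,f(\s_1)g_k(\s_2)h_k(\s_3).
\]
Then, uniformly in $J$ and $\phi$,
\[
\|Q\|_{\ell^r}\les\|f\|_{\ell^q}\,\Big\|\,\|g_k\|_{\ell^q}\|h_k\|_{\ell^q}\Big\|_{\ell^r_k}.
\]
\end{lemma}

\begin{proof}
We have $Q=\om\cdot(f*H)+(\om f)*H$, where
\[
H(\ld)=\sum_{\s_2,\s_3}\om(\s_2)\om(\s_3)\sum_{k:\ \phi(k)=\s_2+\s_3-\ld}g_k(\s_2)h_k(\s_3).
\]
Let $\frac1a=\frac1q+\frac1r-1\in(0,1)$, so that $\frac1r=\frac1{q'}+\frac1a$. By H\"older's and Young's inequalities and \eqref{l1},
\[
\|Q\|_{\ell^r}\leq\|\om\|_{\ell^{q'}}\|f*H\|_{\ell^a}+\|\om f\|_{\ell^1}\|H\|_{\ell^r}\les\|f\|_{\ell^q}\|H\|_{\ell^r}.
\]
For fixed $\s_2,\s_3$, the inner sum in $H(\ld)$ has at most two terms, and each $k$ occurs for exactly one $\ld$. Therefore
\begin{align*}
\|H\|_{\ell^r}&\leq2\sum_{\s_2,\s_3}\om(\s_2)\om(\s_3)\,\|g_k(\s_2)h_k(\s_3)\|_{\ell^r_k}\\
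&\les\|g_k(\s_2)h_k(\s_3)\|_{\ell^q_{\s_2,\s_3}\ell^r_k}
\leq\|g_k(\s_2)h_k(\s_3)\|_{\ell^r_k\ell^q_{\s_2,\s_3}}.
\end{align*}
Here we used \eqref{l1} in $\s_2$ and $\s_3$, and then Minkowski's inequality, which applies since $r\leq q$.
\end{proof}

\section{Estimating the Duhamel operator}\label{sec:duhamel}

For $0<T\leq1$ and a trigonometric polynomial $F$ on $\T^2$, let
\[
\D_TF(t)=\varphi(t/T)\int_0^tS(t-t')F(t')\,dt',\qquad|t|\leq\pi,
\]
extended periodically in $t$. The following is a discrete version of the linear estimates in \cite{DNY,C2}.

\begin{proposition}\label{prop:lin}
For $0<T\leq1$, we have $\|\D_TF\|_{X^s}\les T^\theta\|F\|_{Y^s}$.
\end{proposition}

\begin{proof}
We can write $\wt{\D_TF}(n,\s)=\sum_\ld K(\s,\ld)\wt F(n,\ld)$, where $K(\s,\ld)$ is the $\s$-th Fourier coefficient of
\[
\kappa_\ld(t)=\varphi(t/T)\int_0^te^{i\ld t'}\,dt',\qquad |t|\leq\pi.
\]
Since $K$ does not depend on $n$, it is enough to show that the kernel $\jb{\s}^{\frac12}K(\s,\ld)\jb{\ld}^{\frac12}$ maps $\ell^r_\ld$ to $\ell^q_\s$ with norm $O(T^\theta)$.

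If $\psi\in C_c^2((-2,2))$, two integrations by parts show that the $\s$-th Fourier coefficient of $\psi(t/T)$ is $O(T\jb{T\s}^{-2}\|\psi\|_{C^2})$. When $|T\ld|\leq1$, we have $\kappa_\ld(t)=T\psi(t/T)$ with $\psi(t)=\varphi(t)\int_0^te^{iT\ld t'}dt'$, and $\|\psi\|_{C^2}\les1$. When $|T\ld|>1$, we use $\kappa_\ld(t)=\varphi(t/T)(e^{i\ld t}-1)/(i\ld)$ and take $\psi=\varphi$. In both cases,
\[
|K(\s,\ld)|\les\frac{T^2}{\jb{T\ld}}\bigg(\frac1{\jb{T\s}^2}+\frac1{\jb{T(\s-\ld)}^2}\bigg).
\]
Now $\jb{y}\leq T^{-1}\jb{Ty}$ for all $y$, and $\jb{T\s}\les\jb{T\ld}\jb{T(\s-\ld)}$. Hence
\begin{equation}\label{kernel}
\jb{\s}^{\frac12}|K(\s,\ld)|\jb{\ld}^{\frac12}\les\frac{T}{\jb{T\s}^{\frac32}\jb{T\ld}^{\frac12}}+\frac{T}{\jb{T(\s-\ld)}^{\frac32}}.
\end{equation}
Note that $\|\jb{T\s}^{-\beta}\|_{\ell^a_\s}\les T^{-\frac1a}$ whenever $a\beta>1$. By H\"older's inequality and $r'>2$, the first kernel on the right of \eqref{kernel} has operator norm $\les T^{1-\frac1q-\frac1{r'}}=T^\theta$. By Young's inequality with $\frac1a=1-\theta$, the second has operator norm $\les T^{1-\frac1a}=T^\theta$.
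\end{proof}

\section{Solving the integral equation}\label{sec:solve}

The only nonlinear estimate we need is the following, whose proof is postponed to Section~\ref{sec:tri}.

\begin{proposition}\label{prop:tri}
For $s\geq\frac12$ and trigonometric polynomials $u_1,u_2,u_3$ on $\T^2$,
\[
\|\N(u_1,u_2,u_3)\|_{Y^s}\les\sum_{j=1}^3\|u_j\|_{X^s}\prod_{k\neq j}\|u_k\|_{X^{\frac12}}.
\]
\end{proposition}

By density, $\N:(X^s)^3\to Y^s$ and $\D_T:Y^s\to X^s$ extend continuously, and
\begin{equation}\label{main}
\|\D_T\N(u_1,u_2,u_3)\|_{X^{s'}}\leq C_0T^\theta\sum_{j=1}^3\|u_j\|_{X^{s'}}\prod_{k\neq j}\|u_k\|_{X^{\frac12}},\qquad s'\in\{\tfrac12,s\}.
\end{equation}
Moreover, for $u_1,u_2,u_3\in X^{\frac12}$ we have, in $C([-T,T];\FL^{\frac12,p}(\T))$,
\begin{equation}\label{local}
\D_T\N(u_1,u_2,u_3)(t)=\lim_{N\to\infty}\int_0^tS(t-t')\,\N(\PN u_1,\PN u_2,\PN u_3)(t')\,dt'.
\end{equation}
Indeed, for fixed $N$ and $|t|\leq T$, the integral equals $\D_T\N(\PN u_1,\PN u_2,\PN u_3)(t)$: this is true for trigonometric polynomials, and both expressions are continuous in $u_j\in X^{\frac12}$ by \eqref{embed} and \eqref{main}. It remains to let $N\to\infty$. In particular, the limit in Definition~\ref{def:sol} exists. Formula \eqref{local} also shows that the restriction of $\D_T\N(u_1,u_2,u_3)$ to $[-T,T]$ depends only on the restrictions of the $u_j$ to that interval.

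\begin{proof}[Proof of Theorem~\ref{th:lwp}]
\emph{Existence and Lipschitz dependence.} Let $\|u_0\|_{\FL^{\frac12,p}}\leq R$ and $\|u_0\|_{\FL^{s,p}}\leq R'$, with $R'\geq R$. We equip $X^s$ with the equivalent norm
\[
\|u\|_*=\max\Big(\frac1R\|u\|_{X^{\frac12}},\ \frac1{R'}\|u\|_{X^s}\Big).
\]
Choose $T\in(0,1]$ so that $3C_0T^\theta R^2\leq\frac1{24}$; this choice does not involve $R'$. By \eqref{linear} and \eqref{main},
\[
\|S(t)u_0\|_*\leq1,\qquad\|\D_T\N(u_1,u_2,u_3)\|_*\leq\frac1{24}\prod_{j=1}^3\|u_j\|_*.
\]
The map
\[
u\mapsto S(t)u_0\pm\D_T\N(u,\conj u,u)
\]
therefore sends the ball $\{\|u\|_*\leq2\}$ into itself, and has Lipschitz constant at most $\frac12$ there. By \eqref{local}, its fixed point restricts to a solution on $[-T,T]$, which proves (i). The fixed points $u,v$ associated with two such data $u_0,v_0$ satisfy $\|u-v\|_*\leq2\|S(t)(u_0-v_0)\|_*$. Hence
\[
\|u-v\|_{X^s}\leq\frac{2R'}{R}\|u_0-v_0\|_{\FL^{s,p}},
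\]
and \eqref{embed} gives (iii).

\smallskip
\emph{Uniqueness.} Suppose that $u,v\in X^{\frac12}$ restrict to solutions on $[-T,T]$ with the same data. For a positive integer $m$, let $\delta=T/m$ and define a real-linear operator on $X^{\frac12}$ by
\[
Lz=\pm\D_\delta\big[\N(z,\conj u,u)+\N(v,\conj z,u)+\N(v,\conj v,z)\big].
\]
By \eqref{main}, $L$ has norm at most $\frac12$ once $m$ is large in terms of $\|u\|_{X^{\frac12}}$ and $\|v\|_{X^{\frac12}}$. If $z=u-v$ on $[-\delta,\delta]$, then \eqref{local} and \eqref{duhamel} show that $Lz=u-v$ on $[-\delta,\delta]$ too. Thus $u-v$ agrees on this interval with $L^k(u-v)$ for every $k$, and letting $k\to\infty$ gives $u=v$ there. By the group property of $S(t)$, the Duhamel formula can be restarted at any time in $[-T,T]$. Since time translations preserve the norms, we may repeat the argument around the times $\pm\delta,\ldots,\pm(m-1)\delta$. This proves (ii).
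\end{proof}

The corollary now follows from the oscillating phase argument of Guo-Oh \cite{GO}, which was adapted to mKdV in \cite{C1}.

\begin{proof}[Proof of Corollary~\ref{cor:ill}]
The functions $v_N=\mathcal G(u_N)$ are smooth solutions of \eqref{mkdv2} with data $\PN u_0$. Being smooth, they belong to the uniqueness class of Theorem~\ref{th:lwp}. On a fixed interval around $t=0$, they therefore converge uniformly in $\FL^{s,p}(\T)$ to the solution $v$ with data $u_0$. Pick $n$ with $\ft u_0(n)\neq0$, and then a small $\delta\in(0,T]$ such that $\ft v(t,n)\neq0$ for $|t|\leq\delta$. By \eqref{gauge}, for large $N$,
\[
\frac{\ft u_N(t,n)}{\ft v_N(t,n)}=e^{\pm i\gamma_Nt},\qquad\gamma_N=P(\PN u_0)+n\mu(\PN u_0),\qquad |t|\leq\delta.
\]
If $u_N$ converged, these exponentials would converge uniformly on $[-\delta,\delta]$ to a function of modulus one. However, $\mu(\PN u_0)$ is bounded because $\FL^{\frac12,p}(\T)\subset L^2(\T)$. So $|\gamma_N|\to\infty$, and the exponentials tend weakly to zero by the Riemann-Lebesgue lemma. This is a contradiction.
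\end{proof}

\section{Proof of Proposition~\ref{prop:tri}}\label{sec:tri}

\subsection{The multiplier}
For $(n_1,n_2,n_3)\in\Lambda(n)$, let
\[
M=\frac{\jb{n}^{\frac12}\max_j|n_j|}{|\Phi|^{\frac12}\,\jb{n_1}^{\frac12}\jb{n_2}^{\frac12}\jb{n_3}^{\frac12}},
\]
and let $M=0$ when $\Phi=0$. In the norms below, $n,n_1,n_2$ are the free variables and $n_3=n-n_1-n_2$.

\begin{lemma}\label{lm:M}
For all sequences $a_1,a_2,a_3$, we have
\[
\big\|M\,a_1(n_1)a_2(n_2)a_3(n_3)\big\|_{\ell^p_n\ell^1_{n_1}\ell^r_{n_2}}\les\prod_{j=1}^3\|a_j\|_{\ell^p}.
\]
\end{lemma}

\begin{proof}
Let $(n_1,n_2,n_3)\in\Lambda(n)$, and put
\[
d_j=1+\min(|n_j|,|n-n_j|),\qquad N_j=1+|n|+|n_j|.
\]
Since $n_j\neq n$ and $\max(|n_j|,|n-n_j|)\sim|n|+|n_j|$, we have
\[
\jb{n_j}\,|n-n_j|\sim d_jN_j.
\]
Order the indices so that $|n_{j_1}|\geq|n_{j_2}|\geq|n_{j_3}|$. Then $|n_{j_1}|\leq N_{j_1}$ and $\jb{n}\leq N_{j_3}$, while the relation $n=n_1+n_2+n_3$ gives $|n_{j_1}|\leq|n|+2|n_{j_2}|\leq2N_{j_2}$. Thus $\jb{n}\max_j|n_j|^2\leq2N_1N_2N_3$, and \eqref{Phi} yields
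\begin{equation}\label{M1}
M^2=\frac{\jb{n}\max_j|n_j|^2}{3\prod_{j=1}^3\jb{n_j}|n-n_j|}\les\frac1{d_1d_2d_3}=\frac1{d_1(d_2+d_3)}\Big(\frac1{d_2}+\frac1{d_3}\Big).
\end{equation}
Next, let $D=1+\operatorname{dist}(n_1,\{-n,0,n\})$. Clearly $D\leq d_1$. For $j=2,3$, the frequency $n_j$ is within $d_j-1$ of $0$ or $n$. Hence $n_1=n-n_2-n_3$ is within $d_2+d_3-2$ of $-n$, $0$ or $n$, and so $D\leq d_2+d_3$. By \eqref{M1},
\begin{equation}\label{M2}
M\les D^{-1}\big(d_2^{-\frac12}+d_3^{-\frac12}\big).
\end{equation}

Let $\frac1\rho=\max(\frac1r-\frac1p,0)$. By \eqref{param} we have $\rho>2$, so $d_2^{-1/2}$ and $d_3^{-1/2}$ are bounded in $\ell^\rho_{n_2}$, uniformly in $n$ and $n_1$. The factor $D^{-1}$ does not depend on $n_2$, and it is bounded in $\ell^{p'}_{n_1}$ uniformly in $n$, because $p'>1$. Thus \eqref{M2} implies
\begin{equation}\label{M3}
\sup_n\|M\|_{\ell^{p'}_{n_1}\ell^\rho_{n_2}}\les1.
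\end{equation}
For each $n$, H\"older's inequality (together with $\ell^p\subset\ell^r$ when $p<r$) now gives
\[
\big\|M\,a_1(n_1)a_2(n_2)a_3(n_3)\big\|_{\ell^1_{n_1}\ell^r_{n_2}}\les\big\|a_1(n_1)a_2(n_2)a_3(n-n_1-n_2)\big\|_{\ell^p_{n_1,n_2}}.
\]
The $\ell^p_n$-norm of the right-hand side is exactly $\prod_j\|a_j\|_{\ell^p}$.
\end{proof}

\subsection{Resonant and non-resonant terms}

\begin{proof}[Proof of Proposition~\ref{prop:tri}]
The argument below involves only the absolute values of the coefficients $\wt u_j$. Since $\jb{n}^{s-\frac12}\les\sum_j\jb{n_j}^{s-\frac12}$ when $n=n_1+n_2+n_3$, it is therefore enough to treat $s=\frac12$. Set
\[
f_j(n,\s)=\jb{n}^{\frac12}\jb{\s}^{\frac12}|\wt u_j(n,\s)|,\qquad a_j(n)=\|f_j(n,\cdot)\|_{\ell^q},
\]
so that $\|a_j\|_{\ell^p}=\|u_j\|_{X^{\frac12}}$. We suppress the arguments $(u_1,u_2,u_3)$ of $\RR$ and $\NR$.

\smallskip
\emph{The resonant term.} By \eqref{nonlin},
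\[
\wt\RR(n,\cdot)=-in\ \wt u_1(n,\cdot)*\wt u_2(-n,\cdot)*\wt u_3(n,\cdot).
\]
Using $\om\leq1$, $\ell^1\subset\ell^r$ and \eqref{l1}, we get
\[
\jb{n}^{\frac12}\|\om\,\wt\RR(n,\cdot)\|_{\ell^r}\les a_1(n)a_2(-n)a_3(n).
\]
As $\ell^p\subset\ell^\infty$, the $\ell^p_n$-norm of this product is at most $\prod_j\|a_j\|_{\ell^p}$.

\smallskip
\emph{The non-resonant term.} The time frequencies satisfy $n^3+\s=\sum_j(n_j^3+\s_j)$, that is, $\s_1+\s_2+\s_3=\s+\Phi$. By the definition of $M$,
\begin{equation}\label{NR}
\jb{n}^{\frac12}\om(\s)|\wt{\NR}(n,\s)|\leq\sum_{\Lambda(n)}M\sum_{\s_1+\s_2+\s_3=\s+\Phi}|\Phi|^{\frac12}\om(\s)\prod_{j=1}^3\om(\s_j)f_j(n_j,\s_j).
\end{equation}
In this sum $|\Phi|^{\frac12}\leq\jb{\s}^{\frac12}+\sum_j\jb{\s_j}^{\frac12}$, and consequently
\[
|\Phi|^{\frac12}\om(\s)\prod_{j=1}^3\om(\s_j)\leq\sum_{j=1}^3\big(\om(\s)+\om(\s_j)\big)\prod_{k\neq j}\om(\s_k).
\]
Since $\Lambda(n)$, $\Phi$ and $M$ are invariant under permutations of $(n_1,n_2,n_3)$, it suffices to consider the term $j=1$. Its contribution to \eqref{NR} is $\sum_{n_1\neq n}Q_{n,n_1}(\s)$, where
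\[
Q_{n,n_1}(\s)=\sum_{n_2}M\sum_{\s_1+\s_2+\s_3=\s+\Phi}\big(\om(\s)+\om(\s_1)\big)\,\om(\s_2)\om(\s_3)\prod_{j=1}^3f_j(n_j,\s_j).
\]
For fixed $n$ and $n_1\neq n$, the function
\[
\phi(n_2)=\Phi=3(n-n_1)(n-n_2)(n_1+n_2)
\]
is a polynomial of degree exactly two, so it takes each value at most twice. We apply Lemma~\ref{lm:conv} with $k=n_2$, $f=f_1(n_1,\cdot)$, $g_k=Mf_2(n_2,\cdot)$ and $h_k=f_3(n_3,\cdot)$, and obtain
\[
\|Q_{n,n_1}\|_{\ell^r}\les\big\|M\,a_1(n_1)a_2(n_2)a_3(n_3)\big\|_{\ell^r_{n_2}}.
\]
Finally, we sum over $n_1$ and take the $\ell^p_n$-norm. By Lemma~\ref{lm:M},
\[
\|\NR\|_{Y^{\frac12}}\les\prod_{j=1}^3\|a_j\|_{\ell^p}=\prod_{j=1}^3\|u_j\|_{X^{\frac12}}.\qedhere
\]
\end{proof}

\begin{remark}\rm
The exponent $p=4$ can be seen in this proof. In the region $|n_2|\sim|n_3|\sim|n_2+n_3|\sim N$, with $N$ much smaller than $|n|$, we have $M\sim N^{-\frac32}$. If the sum over $n_2$ were estimated by the triangle inequality, \eqref{M3} would have to be replaced by a uniform bound on $\|M\|_{\ell^{p'}_{n_1,n_2}}$. That requires $p'>\frac43$, or $p<4$. For DNLS, the resonance function has only two factors, and the multiplier in the same region has size $N^{-1}$. The analogue of \eqref{M3} then fails for $p\geq4$, in agreement with the counterexamples of \cite{GH}.
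\end{remark}

\begin{thebibliography}{99}

\bibitem{B1} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schr\"odinger equations}, Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem{B2} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. II. The KdV-equation}, Geom. Funct. Anal. 3 (1993), 209--262.

\bibitem{C1} A.~Chapouto, \emph{A remark on the well-posedness of the modified KdV equation in the Fourier-Lebesgue spaces}, Discrete Contin. Dyn. Syst. 41 (2021); arXiv:1911.00551.

\bibitem{C2} A.~Chapouto, \emph{A refined well-posedness result for the modified KdV equation in the Fourier-Lebesgue spaces}, J. Dynam. Differential Equations 35 (2023); arXiv:2006.15671.

\bibitem{DNY} Y.~Deng, A.~R.~Nahmod, H.~Yue, \emph{Optimal local well-posedness for the periodic derivative nonlinear Schr\"odinger equation}, Comm. Math. Phys. 384 (2021); arXiv:1905.04352.

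\bibitem{G} A.~Gr\"unrock, \emph{An improved local well-posedness result for the modified KdV equation}, Int. Math. Res. Not. 2004, no.~61, 3287--3308.

\bibitem{GH} A.~Gr\"unrock, S.~Herr, \emph{Low regularity local well-posedness of the derivative nonlinear Schr\"odinger equation with periodic initial data}, SIAM J. Math. Anal. 39 (2008), 1890--1920.

\bibitem{GO} Z.~Guo, T.~Oh, \emph{Non-existence of solutions for the periodic cubic NLS below $L^2$}, Int. Math. Res. Not. 2018, no.~6, 1656--1729.

\bibitem{KM} T.~Kappeler, J.-C.~Molnar, \emph{On the well-posedness of the defocusing mKdV equation below $L^2$}, SIAM J. Math. Anal. 49 (2017); arXiv:1606.07052.

\bibitem{KPV} C.~E.~Kenig, G.~Ponce, L.~Vega, \emph{A bilinear estimate with applications to the KdV equation}, J. Amer. Math. Soc. 9 (1996), 573--603.

\bibitem{LPSV} Z.~Lee, N.~Pavlovi\'c, G.~Staffilani, N.~Visciglia, \emph{Low-regularity invariant measure for the complex-valued mKdV}, arXiv:2603.18310.

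\bibitem{MPV} L.~Molinet, D.~Pilod, S.~Vento, \emph{On unconditional well-posedness for the periodic modified Korteweg-de Vries equation}, J. Math. Soc. Japan 71 (2019), 147--201.

\bibitem{N} T.~Nguyen, \emph{Power series solution for the modified KdV equation}, Electron. J. Differential Equations 2008, no.~71, 1--10.

\bibitem{OW} T.~Oh, Y.~Wang, \emph{Global well-posedness of the one-dimensional cubic nonlinear Schr\"odinger equation in almost critical spaces}, J. Differential Equations 269 (2020); arXiv:1806.08761.

\bibitem{Z} A.~Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. 50 (1974), 189--201.

\end{thebibliography}

\end{document}
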